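\documentclass[a4paper,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bmm}{\mathbf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Active Brownian particle at long times: uniform asymptotics of the position distribution and exact stationary state in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time position distribution of a planar active Brownian particle, with speed $v_0$ and rotational diffusion constant $D_R$, beyond the large deviation approximation. For a free particle we obtain the density itself, with a relative error $O(1/t)$ that is uniform on the whole disk $r<v_0t$. The prefactor shows that the tails never forget the initial orientation. For a particle in a harmonic trap of stiffness $\mu$ we solve the stationary problem for every value of $D=D_R/\mu$. The joint law of position and orientation is expressed exactly through a sum $\sum_j\xi_j\xi_{j+1}$ built from independent symmetric beta variables. From this solution we show that the stationary density vanishes at the rim as $\mathcal A(D)\,\delta^{-9/4-D/8}e^{-D/(2\delta)}$, where $\delta=1-\mu r/v_0$, and we compute $\mathcal A(D)$ explicitly for all $D$.
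\end{abstract}

\maketitle

\section{Introduction}

Self-propelled particles, such as bacteria and Janus colloids, keep their direction of motion for a finite time. This persistence leads to non-Gaussian fluctuations and non-Boltzmann steady states even for a single particle \cite{Bechinger,Takatori}. A minimal description is the active Brownian particle (ABP). Its position $\br$ in the plane and its orientation $\bn(\phi)=(\cos\phi,\sin\phi)$ obey
\begin{equation}
\dot\br=-\mu\br+v_0\,\bn(\phi),\qquad \dot\phi=\sqrt{2D_R}\,\eta(t),
\label{model}
\end{equation}
where $\eta$ is a unit white noise. The particle is free for $\mu=0$ and harmonically trapped for $\mu>0$. What is its position distribution at long times?

Basu, Majumdar, Rosso and Schehr \cite{BMRS} addressed this question in both cases. For the free particle they obtained
\begin{equation}
P(\br,t)\sim\exp\big[-D_Rt\,\Phi\big(r/(v_0t)\big)\big],
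\label{LD}
\end{equation}
where the rate function $\Phi$ is the Legendre transform of a Mathieu eigenvalue (see also Refs.~\cite{Pietzonka,GrandPre}). Equation (\ref{LD}) fixes only the leading term of $\ln P$. Finer information exists in Fourier space \cite{Kurzthaler}, at short times \cite{WF,MM} and on the diffusive scale $r\sim\sqrt t$ \cite{Santra}. There is also a general spectral theory of large deviation prefactors \cite{FH}. It applies at a fixed value of $r/(v_0t)<1$, and gives no control near the ballistic front, where $\Phi$ diverges.

For the trap, Ref.~\cite{BMRS} derived the stationary state in two limits: a ring for $D_R\to0$ and a Gaussian for $D_R\to\infty$. Smith later obtained the large deviations in the second limit \cite{Smith}. The moments can be generated recursively \cite{GDL,BMRS,CD,Frydel}, and Gredat, Dornic and Luck (GDL) found an essential singularity at the boundary of the support \cite{GDL}. Series solutions exist when translational noise is added \cite{Malakar,CF}, but they become singular when it is removed \cite{DB}. The corresponding problem for run-and-tumble particles has been solved in every dimension \cite{GMS}. To our knowledge, no such solution has been found for Eq.~(\ref{model}).

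This paper advances both problems. We first replace Eq.~(\ref{LD}) by an asymptotic formula for the density that holds uniformly from the origin to the front. We then solve the trap at arbitrary activity. The idea is to embed the problem in a one-parameter family, in which a finite Fourier transform shifts the parameter by $\mu/D_R$. The family becomes trivial when the parameter is large, so that iterating the transform solves it.

Section \ref{sec:summary} states the results. The free particle is treated in Sec.~\ref{sec:free} and the trap in Sec.~\ref{sec:trap}, and Sec.~\ref{sec:concl} concludes. Three appendices contain the technical estimates.

\section{The model and the main results}\label{sec:summary}

We write $\la\cdot\ra$ for expectations and $\bar f=\int_0^{2\pi}f\,d\phi/2\pi$ for angular averages. The symbol $\simeq$ means that the ratio of the two sides tends to one. The letters $c,C$ denote positive constants that may change from line to line. Position densities are taken with respect to $d^2\br$.

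\medskip\noindent{\it Free particle.} We set $v_0=D_R=1$ and $\br(0)=0$. Let $\lambda(h)$ be the largest eigenvalue of $\partial_\phi^2+h\cos\phi$ on the circle, and let $\psi_h>0$ be its eigenfunction, normalized by $\overline{\psi_h^2}=1$. In Mathieu notation \cite{DLMF},
\begin{equation}
\lambda(h)=-\tfrac14a_0(2h),\qquad \psi_h(\phi)=\sqrt2\,\mathrm{ce}_0(\phi/2,-2h).
\end{equation}
The function $\lambda$ is even, and $\lambda''>0$ by second order perturbation theory. For $z=r/t\in[0,1)$, define $h\ge0$ by $\lambda'(h)=z$. The rate function is $\Phi(z)=hz-\lambda(h)$, so that $\Phi'=h$ and $\Phi''=1/\lambda''$.

Our first result is that, for a uniformly distributed initial orientation,
\begin{equation}
P(\br,t)=\frac{(\bar\psi_h)^2}{2\pi t}\sqrt{\frac{\Phi'(z)\Phi''(z)}{z}}\;e^{-t\Phi(z)}\left[1+O\!\left(\frac{1-z}{t}\right)\right].
\label{res1}
\end{equation}
The implied constant is the same for all $t\ge1$ and all $0\le z<1$.

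If the initial orientation is fixed and makes an angle $\theta$ with $\br$, then
\begin{equation}
P(\br,t\,|\,\theta)=\frac{\psi_h(\theta)\,\bar\psi_h}{2\pi t}\sqrt{\frac{\Phi'(z)\Phi''(z)}{z}}\;e^{-t\Phi(z)}\left[1+O(1/t)\right],
\label{res1b}
\end{equation}
uniformly in $\theta$ and in $z\le z_0$, for any $z_0<1$.

\medskip\noindent{\it Harmonic trap.} We set $v_0=\mu=1$, and write $D=D_R/\mu$ and $\nu=1/D$. The stationary position lies in the unit disk. Condition on the current orientation, take a unit vector $\bmm$ at an angle $\theta$ from it, and put $X=\bmm\cdot\br$. The laws of $X$ for all $\theta$ determine the stationary state.

Let $\xi_0=\sin(\theta/2)$. Let $\xi_1,\xi_2,\dots$ be independent variables in $(-1,1)$, where $\xi_j$ has density proportional to $(1-\xi^2)^{j/D-1/2}$. Our second result is the identity in law
\begin{equation}
\frac G2\sqrt{D(1-X)}\;\overset{\rm law}{=}\;S\equiv\xi_0\xi_1+\xi_1\xi_2+\xi_2\xi_3+\cdots,
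\label{res2}
\end{equation}
valid for every $D>0$. Here $G$ is a standard Gaussian independent of $X$. In form, Eq.~(\ref{res2}) resembles Bougerol's identity for real exponential functionals of Brownian motion \cite{Bougerol}. It gives the stationary joint density of position and orientation as
\begin{equation}
\mathcal P_{\rm stat}(\br,\phi)=\int\frac{d^2\bk}{(2\pi)^3}\,e^{-i\bk\cdot\br+ik}\,\Big\la\cos\big(\sqrt{8ik/D}\;S\big)\Big\ra,\qquad k=|\bk|,\quad\theta=\phi-\arg\bk .
\label{res2b}
\end{equation}

Our third result describes the rim. For every fixed $D>0$, as $\delta=1-r\to0^+$,
\begin{equation}
P_{\rm stat}(\br)\simeq\mathcal A(D)\;\delta^{-\frac94-\frac D8}\,e^{-D/(2\delta)},
\label{res3}
\end{equation}
with
\begin{equation}
\mathcal A(D)=\frac{D^{5/4}(2D)^{D/4}\,e^{-J(D)}}{(4\pi)^{3/4}\sqrt{\Gamma(1+D/2)}},\qquad
J(D)=\int_0^\infty\frac{du}u\,e^{-2u}\left[\frac{\tanh u}{2(1-e^{-4u/D})}-\frac D8\right].
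\label{amp}
\end{equation}
For example, $\mathcal A(2)=2/\pi$. The essential singularity is the one found by GDL \cite{GDL}, and the term $D/8$ in the exponent agrees at large $D$ with Ref.~\cite{Smith}. The full exponent at finite $D$ and the amplitude appear to be new.

\section{Position distribution at late times: the prefactor}\label{sec:free}

\subsection{Away from the front}

Let $h\le h_0$, with $h_0$ arbitrary but fixed. In this range we follow the standard spectral method, as in Ref.~\cite{FH}. By the Feynman--Kac formula, the generating function for an initial angle $\phi_0$ is
\begin{equation}
Q(\bp,t)=\la e^{\bp\cdot\br(t)}\ra=(e^{tL_\bp}1)(\phi_0),\qquad L_\bp=\partial_\phi^2+\bp\cdot\bn(\phi).
\end{equation}
With $\bmm=\br/r$ (any unit vector if $r=0$), Fourier inversion gives
\begin{equation}
P(\br,t\,|\,\theta)=\int\frac{d^2\bk}{(2\pi)^2}\,e^{-\bp\cdot\br}Q(\bp,t),\qquad \bp=h\bmm+i\bk .
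\label{inv2d}
\end{equation}
The operator $e^{L_\bp}$ maps $L^2$ to bounded functions, so $L^2$ estimates imply estimates uniform in $\phi_0$. We divide the integral into three regions.

(i) For $k\ge k_0$, with $k_0$ large, Appendix \ref{app:decay} gives $|Q|\le e^{ht-ct\sqrt k}$. Since $\lambda\ge0$, this region contributes $O(e^{-t\Phi-ct})$.

(ii) For $\epsilon\le k\le k_0$, we use $\re(f,L_\bp f)\le\lambda(h)\|f\|^2$, where equality requires $f\propto\psi_h$. Now $\psi_h$ is not an eigenfunction of $L_\bp$, because $\bk\cdot\bn(\phi)$ is not constant. The compact operator $e^{L_\bp}$ therefore has spectral radius below $e^{\lambda(h)}$. The set of parameters is compact, so this region also contributes $O(e^{-t\Phi-ct})$.

(iii) For $k\le\epsilon$, with $\epsilon$ small, analytic perturbation theory \cite{Kato} gives
\begin{equation}
Q=(\Pi_\bp1)(\phi_0)\,e^{t\lambda(\sqrt{\bp\cdot\bp})}+O(e^{t\lambda(h)-ct}).
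\end{equation}
The eigenprojector $\Pi_\bp$ is analytic in $\bp$, and $(\Pi_\bp1)(\phi_0)=\psi_h(\theta)\bar\psi_h$ at $\bk=0$.

By the choice of $h$, the point $\bk=0$ is a saddle point of Eq.~(\ref{inv2d}). The Hessian of $\lambda(|\bp|)$ there has the eigenvalues $\lambda''(h)=1/\Phi''$ and $\lambda'(h)/h=z/\Phi'$. Both are bounded away from zero for $h\le h_0$. Laplace's method gives Eq.~(\ref{res1b}), the terms of relative order $t^{-1/2}$ being odd in $\bk$. Averaging over $\theta$ gives Eq.~(\ref{res1}) for $h\le h_0$.

In particular, at fixed $0<z<1$,
\begin{equation}
\lim_{t\to\infty}\frac{P(\br,t\,|\,0)}{P(\br,t\,|\,\pi)}=\frac{\psi_h(0)}{\psi_h(\pi)}>1 .
\end{equation}
To see the inequality, note that $\psi_h''=(\lambda-h\cos\phi)\psi_h$ changes sign once on $(0,\pi)$, from negative to positive, while $\psi_h'$ vanishes at both ends. The late time isotropy found in Ref.~\cite{BMRS} is thus a property of the rate function alone. The density in the tails remains anisotropic.

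\subsection{An inversion formula near the boundary}\label{sec:inv}

The estimates above are not uniform as $h\to\infty$, and a different argument is needed. We formulate it for both the free particle with isotropic initial condition and the stationary state of the trap. Let $\ell$ be the radius of the support, so that $\ell=t\ge1$ in the first case and $\ell=1$ in the second. With $x$ a Cartesian coordinate, define
\begin{equation}
F(p)=\la e^{p(x-\ell)}\ra .
\end{equation}
For $\re p\ge0$ we have $|F|\le1$ and, by Appendix \ref{app:decay},
\begin{equation}
|F(p)|\le e^{\ell(C-c\sqrt{|p|})}.
\label{decay}
\end{equation}

By isotropy, $P=(2\pi)^{-1}\int_0^\infty kJ_0(kr)\la e^{ikx}\ra\,dk$. We insert $K_0(is)-K_0(-is)=-i\pi J_0(s)$ and shift the contour, as Eq.~(\ref{decay}) allows. With $p=h\zeta$ and $\zeta=1+iu$, the large argument form of $K_0$ then gives
\begin{align}
P&=\frac1{2\pi^2i}\int_{h-i\infty}^{h+i\infty}pK_0(pr)\,e^{p\ell}F(p)\,dp\nonumber\\
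&=\frac{h^{3/2}}{(2\pi)^{3/2}\sqrt r}\int_{-\infty}^\infty\sqrt\zeta\;e^{h\zeta(\ell-r)}F(h\zeta)\Big[1+O\Big(\frac1{hr}\Big)\Big]du .
\label{inv1d}
\end{align}

To localize this integral we use the Lee--Yang theorem for the Villain model, due to Fr\"ohlich and Spencer and to Bellissard, and proved in detail in Ref.~\cite{NW}. It concerns angles $\phi_v$ on a finite graph whose joint density is a product over edges of periodized Gaussians of the angle differences. It states that, for $w_v\ge0$, all zeros of $\la\exp(p\sum_vw_v\cos\phi_v)\ra$ are purely imaginary.

A Brownian angle with a uniform initial value, sampled at finitely many times, is such a model on a chain. The coordinate $x$ is a bounded limit of Riemann sums $\sum_vw_v\cos\phi_v$. By Hurwitz's theorem, $F$ has no zeros in $\re p>0$.

In both problems we shall find a parameter $N$, equal to a constant times $\ell\sqrt h$, such that
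\begin{equation}
N^{-1}\ln F(h\zeta)\to-\sqrt\zeta\qquad(h\to\infty)
\label{scal}
\end{equation}
for real $\zeta>0$, uniformly in $\ell$. The left side is analytic in $\re\zeta>0$ and takes values in a half-plane. By Vitali's theorem, Eq.~(\ref{scal}) therefore holds locally uniformly in all of $\re\zeta>0$.

Now $\re\sqrt{1+iu}>1$ for $u\ne0$. Using Eq.~(\ref{scal}) for bounded $u$ and Eq.~(\ref{decay}) for large $u$, we obtain, for each $\epsilon>0$ and all large $h$,
\begin{equation}
\int_{|u|\ge\epsilon}|\zeta|^{1/2}\,|F(h\zeta)|\,du\le F(h)\,e^{-c_\epsilon N}.
\label{tail}
\end{equation}

\subsection{Up to the front}

For the free particle, $F(p)=(1,e^{-tH_p}1)$, where $H_p=-\partial_\phi^2+p(1-\cos\phi)$ and the scalar product is the angular average. The lowest eigenvalue of $H_h$ is $E(h)=h-\lambda(h)$. As $h\to\infty$, the harmonic limit of the Mathieu equation \cite{DLMF} gives $E(h)\simeq\sqrt{h/2}$, a second eigenvalue $\simeq3\sqrt{h/2}$, and $(\bar\psi_h)^2\simeq2\pi^{-1/2}(8h)^{-1/4}$. Since
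\begin{equation}
(\bar\psi_h)^2e^{-tE(h)}\le F(h)\le e^{-tE(h)},
\end{equation}
Eq.~(\ref{scal}) holds with $N=t\sqrt{h/2}$.

Next we describe $F(h\zeta)$ near $\zeta=1$. Write $H_{h\zeta}=\sqrt{h/2}\,[T+(\zeta-1)U]$, with $U=\sqrt{2h}\,(1-\cos\phi)$. Then $0\le U\le T$, and for large $h$ the spectrum of $T$ consists of a simple eigenvalue near $1$ and a part above $5/2$. The resolvent is
\begin{equation}
[T+(\zeta-1)U-\omega]^{-1}=T^{-1/2}\big[1-\omega T^{-1}+(\zeta-1)T^{-1/2}UT^{-1/2}\big]^{-1}T^{-1/2}.
\label{resolv}
\end{equation}
Take $\omega$ on the circle $|\omega-1|=1/2$ or on the rays $2+se^{\pm i\pi/4}$, $s\ge0$. There $(1-\omega T^{-1})^{-1}$ is uniformly bounded. Since $\|T^{-1/2}UT^{-1/2}\|\le1$, the middle factor in Eq.~(\ref{resolv}) is uniformly bounded for $|\zeta-1|\le2\epsilon$, with $\epsilon$ independent of $h$. Integrating against $e^{-N\omega}$ along these contours gives
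\begin{equation}
F(h\zeta)=m(\zeta)\,e^{-N\mathcal E(\zeta)}+O(e^{-2N}).
\label{Fspec}
\end{equation}
Here $\mathcal E(\zeta)=E(h\zeta)/\sqrt{h/2}$ and $m(\zeta)$ are analytic, and $m(1)=(\bar\psi_h)^2$.

The function $\mathcal E$ is bounded and tends to $\sqrt\zeta$ for real $\zeta$. It therefore does so for complex $\zeta$ too, together with its derivatives. To bound $m$, we use Eq.~(\ref{resolv}) and $T\ge(1+2U)/4$:
\begin{equation}
|m(\zeta)|\le C\,(1,T^{-1}1)\le C\,\overline{(1+2U)^{-1}}\le Ch^{-1/4}\le C\,m(1).
\end{equation}

Since $E'(h)=1-z$, the exponent in Eq.~(\ref{inv1d}) is $N[\zeta\mathcal E'(1)-\mathcal E(\zeta)]$. It is stationary at $\zeta=1$, where it equals $-t\Phi(z)$. Moreover $\mathcal E''(1)\to-1/4$ and $N|\mathcal E''(1)|=th^2\lambda''(h)$. Laplace's method therefore applies on $|u|\le\epsilon$ with uniform constants, and gives for the integral
\begin{equation}
(\bar\psi_h)^2\sqrt{\frac{2\pi}{th^2\lambda''(h)}}\;e^{-t\Phi(z)}\,[1+O(1/N)].
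\label{lap}
\end{equation}
We used $hr\ge N$ to absorb the correction in Eq.~(\ref{inv1d}).

The expression (\ref{lap}) is at least $cN^{-1}e^{-t\Phi}$. The remainders in Eqs.~(\ref{tail}) and (\ref{Fspec}) contribute only $O(e^{-t\Phi-cN})$. Finally, $1-z=E'(h)\simeq(8h)^{-1/2}$, so that $N\simeq t/[4(1-z)]$. Inserting Eq.~(\ref{lap}) into Eq.~(\ref{inv1d}) proves Eq.~(\ref{res1}) for all large $h$, and hence on the whole disk.

\section{ABP in a harmonic trap: exact stationary state}\label{sec:trap}

In the stationary state, $\br=\int_0^\infty e^{-s}\bn(\phi(-s))\,ds$. The time-reversed angle is again Brownian, so that
\begin{equation}
\frac{1-X}2=\int_0^\infty e^{-s}\sin^2\frac{\theta(s)}2\,ds ,
\label{func}
\end{equation}
where $\theta(s)$ has diffusion constant $D$ and starts at $\theta$. Let $n!\,M_n(\theta)$ be the $n$-th moment of this functional. Ordering the $n$ times and using the Markov property gives
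\begin{equation}
(n-D\partial_\theta^2)M_n=\sin^2(\theta/2)\,M_{n-1},\qquad M_0=1.
\label{kac}
\end{equation}

\subsection{A family of equations and a shift relation}

For $b\ge1/2$ and $\xi\in(-1,1)$, define
\begin{equation}
\cL_b=(1-\xi^2)\partial_\xi^2-2b\,\xi\partial_\xi,\qquad
w_b(\xi)=\frac{\sigma(b)}{\sqrt{2\pi}}(1-\xi^2)^{b-1},\qquad
\sigma(b)=\sqrt2\,\frac{\Gamma(b+\frac12)}{\Gamma(b)} .
\end{equation}
The operator $\cL_b$ is symmetric with respect to the probability density $w_b$. We consider
\begin{equation}
2\nu\,\kappa\partial_\kappa R_b=(\cL_b-\kappa^2\xi^2)R_b,\qquad R_b(\kappa,\xi)=\sum_{n\ge0}\kappa^{2n}q_n(\xi),\qquad q_0=1,
\label{fam}
\end{equation}
with polynomial coefficients $q_n$. These obey $(4\nu n-\cL_b)q_n=-\xi^2q_{n-1}$.

At a maximum of a polynomial $q$ on $[-1,1]$, the end points included, one has $\cL_bq\le0$. Hence $4\nu n-\cL_b$ is invertible on polynomials of any given degree, and its inverse has norm at most $1/(4\nu n)$ in the supremum norm. So $q_n$ is unique, even and of degree $2n$, and
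\begin{equation}
q_1=-\frac{\xi^2+D/2}{4\nu+4b+2},\qquad \|q_n\|_\infty\le\frac{\|q_1\|_\infty}{(4\nu)^{n-1}\,n!}.
\end{equation}
The series converges for all $\kappa$. So do its derivatives, by Markov's inequality for polynomials. Moreover, at fixed $\kappa$,
\begin{equation}
R_b(\kappa,\xi)\to1\quad\text{as }b\to\infty,\text{ uniformly in }\xi .
\label{binf}
\end{equation}

The physical problem is $b=1/2$. Indeed $\cL_{1/2}=4\partial_\theta^2$ for $\xi=\sin(\theta/2)$, and comparison with Eq.~(\ref{kac}) gives $q_n=(-D/4)^nM_n$. Thus
\begin{equation}
R_{1/2}\big(\kappa,\sin\tfrac\theta2\big)=\big\la e^{-D\kappa^2(1-X)/8}\big\ra .
\label{phys}
\end{equation}

The key property of the family is the shift relation
\begin{equation}
R_b(\kappa,\xi)=\int_{-1}^1e^{i\kappa\xi\xi'}\,R_{b+\nu}(\kappa,\xi')\,w_{b+\nu}(\xi')\,d\xi' .
\label{shift}
\end{equation}
To prove it, put $K=e^{i\kappa\xi\xi'}$ and $\vartheta=\kappa\partial_\kappa$. Both $\xi\partial_\xi$ and $\xi'\partial_{\xi'}$ act on $K$ as $\vartheta$, so that
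\begin{equation}
(\cL_b-\kappa^2\xi^2)K=-\kappa^2(\xi^2+\xi'^2)K-\vartheta(\vartheta+2b-1)K .
\end{equation}
The right side is symmetric in $\xi$ and $\xi'$, and depends on $b$ only through $-2b\vartheta K$. With a prime denoting action on $\xi'$, it follows that
\begin{equation}
(\cL_b-\kappa^2\xi^2)K=(\cL'_{b+\nu}-\kappa^2\xi'^2)K+2\nu\,\vartheta K .
\label{kernel}
\end{equation}

Apply $2\nu\vartheta$ to the right side of Eq.~(\ref{shift}), use Eq.~(\ref{fam}) for $R_{b+\nu}$, and move $\cL'_{b+\nu}$ onto $K$. By Eq.~(\ref{kernel}), the result is the same as applying $\cL_b-\kappa^2\xi^2$. The right side of Eq.~(\ref{shift}) is also a series in $\kappa^2$ with polynomial coefficients and constant term $1$. By uniqueness it equals $R_b$.

For $\nu=0$, Eq.~(\ref{kernel}) is the classical commutation of the finite Fourier transform with the spheroidal operator \cite{Slepian}. For $\nu\neq0$, Eq.~(\ref{fam}) is a form of the quantum Painlev\'e III equation. Parameter-shifting symmetries of such equations are known \cite{NY}, and Eq.~(\ref{shift}) is an explicit symmetry of this kind.

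\subsection{The stationary distribution}

Let $b_j=1/2+j\nu$, so that $\xi_j$ has density $w_{b_j}$. Iterating Eq.~(\ref{shift}) $n$ times gives
\begin{equation}
R_{1/2}(\kappa,\xi_0)=\big\la e^{i\kappa S_n}R_{b_n}(\kappa,\xi_n)\big\ra,\qquad S_n=\sum_{j=0}^{n-1}\xi_j\xi_{j+1}.
\end{equation}
For $j\ge1$ the $\xi_j$ are centered, with $\la\xi_j^2\ra=1/[2(1+j\nu)]$. Hence $S_n$ is a martingale with bounded variance, and it converges almost surely. For real $\kappa$, Eqs.~(\ref{binf}) and (\ref{phys}) now give
\begin{equation}
\big\la e^{-D\kappa^2(1-X)/8}\big\ra=\big\la e^{i\kappa S}\big\ra .
\label{cf}
\end{equation}
The left side is the characteristic function of $\frac G2\sqrt{D(1-X)}$, which proves Eq.~(\ref{res2}).

It follows that $S$ is symmetric with Gaussian tails, so Eq.~(\ref{cf}) extends to complex $\kappa$. Choosing $D\kappa^2/8=ik$ and inverting the Fourier transform gives Eq.~(\ref{res2b}). That integral converges absolutely by Appendix \ref{app:decay}.

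As a check, the sum for the variance telescopes to $\la S^2\ra=D(D+2\xi_0^2)/[4(1+D)]$. Equation (\ref{res2}) then returns the known mean $\la X\ra=\cos\theta/(1+D)$ \cite{GDL}.

The solution extends to dimension $d\ge2$, with the orientation diffusing on the unit sphere with generator $D\Delta$. Put $a=(d-1)/2$, $y=\sin^2(\theta/2)$ and $\vartheta_y=y\partial_y$, and take
\begin{equation}
\cL_b=4y^{-1}\vartheta_y(\vartheta_y+a-1)-4\vartheta_y(\vartheta_y+a+b-1),\qquad K={}_0F_1(a;-\kappa^2yy'/4).
\end{equation}
The weight is now the Beta$(a,b)$ density, and the physical value is $b=a$. Since $4\vartheta_y(\vartheta_y+a-1)K=-\kappa^2yy'K$, Eq.~(\ref{kernel}) holds with $y,y'$ in place of $\xi^2,\xi'^2$, and the rest of the proof is the same. This kernel is the angular average of a plane wave in $\mathbb R^{d-1}$. Hence Eq.~(\ref{res2}) holds with $S=\sum_j\boldsymbol\xi_j\cdot\boldsymbol\xi_{j+1}$. Here $|\boldsymbol\xi_0|^2=y$, and $\boldsymbol\xi_j$ has density proportional to $(1-|\boldsymbol\xi|^2)^{j/D+(d-3)/2}$ on the unit ball of $\mathbb R^{d-1}$.

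\subsection{Behaviour at the rim}

We return to $d=2$. The rim corresponds to $\kappa\to\infty$. Let $g(\xi)=e^{-\kappa\xi^2/2}$. We show in Appendix \ref{app:adiab} that, for each $b\ge1/2$,
\begin{equation}
R_b=C_b(\kappa)\big[g+O(\kappa^{-5/4})\big],\qquad C_b(\kappa)\simeq A_b\,\kappa^{\frac D2(b-\frac14)+\frac14}\,e^{-D\kappa/2},
\label{Rasym}
\end{equation}
where the error term is measured in $L^2(w_b)$.

The constant $A_b$ depends on the solution at all values of $\kappa$, so an expansion at large $\kappa$ cannot determine it. It is fixed by two further facts, also proved in Appendix \ref{app:adiab}:
\begin{align}
A_b&=\sigma(b+\nu)\,A_{b+\nu},\label{Arec}\\
A_b&=2^{3D/8}\,b^{-1/4}\,e^{Db/2}\,(2b)^{-\frac D2(b-\frac14)}\,[1+O(1/b)]\qquad(b\to\infty).\label{Alarge}
\end{align}
The first comes from the shift relation. The second holds because Eq.~(\ref{fam}) is adiabatic at all $\kappa$ when $b$ is large.

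A uniform angle $\theta$ corresponds to the weight $w_{1/2}$. Integrating Eq.~(\ref{Rasym}) against this weight and using Eq.~(\ref{phys}), we find for the function $F$ of Sec.~\ref{sec:inv}
\begin{equation}
F(h)\simeq B\,\kappa^{\frac D8-\frac14}e^{-D\kappa/2},\qquad \kappa=\sqrt{8h/D},
\label{Fasym}
\end{equation}
where
\begin{equation}
B=\sigma(\tfrac12)A_{1/2}=\lim_{n\to\infty}A_{b_n}\prod_{j=0}^n\sigma(b_j)
=\frac{2^{3D/8}(D/2)^{D/4}(2\pi D)^{1/4}}{\sqrt{\Gamma(1+D/2)}}\;e^{-J(D)} .
\label{B}
\end{equation}
The limit is evaluated in Appendix \ref{app:prod}.

It remains to invert the transform. Equation (\ref{scal}) holds with $N=\sqrt{2Dh}$. In Eq.~(\ref{inv1d}) we choose $h=D/(2\delta^2)$, so that $N=D/\delta$, $\kappa=2/\delta$ and $h\delta=N/2$. Then
\begin{equation}
e^{h\zeta\delta}F(h\zeta)=e^{N/2}F(h)\,\exp\Big[\frac N2(\sqrt\zeta-1)^2+Y(\zeta)\Big],\qquad
Y(\zeta)=\ln\frac{F(h\zeta)}{F(h)}+N(\sqrt\zeta-1).
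\end{equation}

By the complex version of Eq.~(\ref{scal}) and Cauchy's estimate, $|Y''|\le\epsilon_NN$ on $|\zeta-1|\le1/2$, where $\epsilon_N\to0$. We may assume $\epsilon_NN\ge4$. By Eq.~(\ref{Fasym}), $Y$ is bounded on the real part of this disk. Taylor's formula with the real step $(\epsilon_NN)^{-1/2}$ therefore gives $Y'(1)=O(\sqrt{\epsilon_NN})$.

Put $u=v/\sqrt N$. For $|u|\le\epsilon$ we then have $|Y|\le o(1)\,(|v|+v^2)$, while $N(\sqrt\zeta-1)^2/2$ tends to $-v^2/8$ and has real part at most $-v^2/16$. The range $|u|\ge\epsilon$ is negligible by Eq.~(\ref{tail}). Dominated convergence gives
\begin{equation}
P_{\rm stat}(\br)\simeq\frac{h^{3/2}}{\pi\sqrt N}\,e^{N/2}F(h)\simeq\frac{2^{D/8-7/4}DB}{\pi}\;\delta^{-\frac94-\frac D8}\,e^{-D/(2\delta)} .
\end{equation}
Together with Eq.~(\ref{B}), this proves Eqs.~(\ref{res3}) and (\ref{amp}).

\section{Conclusion}\label{sec:concl}

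For the free ABP we have replaced the large deviation form of Ref.~\cite{BMRS} by an asymptotic formula for the density on the entire disk. Its relative error vanishes at the ballistic front. For the trapped ABP we have solved the stationary problem throughout the crossover from the ring to the Gaussian, and obtained the complete leading behaviour at the rim.

Several questions remain. Equation (\ref{res1b}) is not claimed in a layer near the front, and Eq.~(\ref{res3}) is not claimed uniformly in $D$. The solution (\ref{res2b}) is an average over infinitely many independent variables, and we have not extracted from it the value of $D$ at which the maximum of the density leaves the origin. Finally, sums of the same form as $S$ occur as traces in the Killip--Nenciu matrix models of $\beta$-ensembles \cite{KN}. It would be interesting to find a pathwise explanation of Eq.~(\ref{res2}) along these lines.

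\appendix

\section{Decay of the characteristic function}\label{app:decay}

Consider a time interval of length $\tau=k^{-1/2}$, a weight $w$ with values in $[1/3,1]$, and a function $f$ with $|f|\le1$. We claim that, for $k\ge k_0$,
\begin{equation}
\Big|\Big\la e^{ik\int_0^\tau w\cos\phi\,ds}\,f(\phi(\tau))\Big\ra\Big|\le1-c ,
\label{block}
\end{equation}
uniformly in $w$, $f$ and the initial angle $\phi_0$.

Write $\phi(\tau s)=\phi_0+\sqrt\tau\,W(s)$, where $W$ is a Brownian motion on $[0,1]$. Up to a constant, the phase is
\begin{equation}
-k^{1/4}\sin\phi_0\int_0^1wW\,ds-\frac{\cos\phi_0}2\int_0^1wW^2\,ds+O\big(\sqrt\tau\,\max|W|^3\big).
\end{equation}
The last term changes the average by $O(\sqrt\tau)$.

Next, separate the first Fourier mode of the Brownian bridge: $W=\widetilde W+G\,j(s)$, where $j$ is a positive multiple of $\sin\pi s$. The variable $G$ is a standard Gaussian independent of $\widetilde W$, and it does not affect $\phi(\tau)$. The average over $G$ has modulus
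\begin{equation}
(1+\beta_2^2)^{-1/4}\exp\Big[-\frac{\beta_1^2}{2(1+\beta_2^2)}\Big],
\end{equation}
where $\beta_2=\cos\phi_0\int wj^2$ and $\beta_1=k^{1/4}\sin\phi_0\int wj+\cos\phi_0\int wj\widetilde W$. If $|\cos\phi_0|\ge1/2$, the first factor is bounded away from $1$. Otherwise $|\beta_1|\to\infty$ in probability, uniformly, while $\beta_2$ stays bounded. This proves Eq.~(\ref{block}).

We apply Eq.~(\ref{block}) to $\lfloor\ell\sqrt k\rfloor$ consecutive intervals, using the Markov property. For the free particle $w=1$. For the trap we use the range $0\le s\le1$, where $w=e^{-s}$. The characteristic function is therefore bounded by $e^{-c\ell\sqrt k}$ for $k\ge k_0$, whatever the initial angle.

An extra factor $\exp[-h\int(1-\bmm\cdot\bn)\,ds]$, with $h\le h_0$, changes the average over one interval by at most $2h_0\tau$. After increasing $k_0$, this gives the bound used in region (i) of Sec.~\ref{sec:free}.

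Finally, $F(p)e^{c\ell\sqrt p}$ is bounded by $e^{C\ell}$ on the imaginary axis, and has order at most $1/2$ in the right half-plane. The Phragm\'en--Lindel\"of principle gives Eq.~(\ref{decay}).

\section{Large $\kappa$ behaviour of $R_b$}\label{app:adiab}

In this appendix, norms and scalar products are those of $L^2(w_b)$. With $s=(D/2)\ln\kappa$, Eq.~(\ref{fam}) reads $\dot R_b=-HR_b$, where $H=-\cL_b+\kappa^2\xi^2$. We put
\begin{equation}
\Lambda=\sqrt{b^2+\kappa^2},\qquad\alpha=\Lambda-b,\qquad f=e^{-\alpha\xi^2/2},\qquad\hat f=f/\|f\| .
\end{equation}
The estimates up to Eq.~(\ref{trapping}) hold for $\Lambda\ge\Lambda_0$, with constants that depend on $D$ but not on $b$.

\medskip\noindent{\it Approximate ground state.} Since $\alpha^2+2b\alpha=\kappa^2$, differentiation gives
\begin{equation}
Hf=(\alpha+V)f,\qquad V=\alpha^2\xi^4-\alpha\xi^2,\qquad
H(\xi f)=(\alpha+2\Lambda+\alpha^2\xi^4-3\alpha\xi^2)\,\xi f .
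\label{quasi}
\end{equation}
The density $\hat f^2w_b$ is proportional to $e^{-\Lambda\xi^2}$ times $[e^{\xi^2}(1-\xi^2)]^b/(1-\xi^2)$. The latter factor is $1+O(\xi^2+\Lambda\xi^4)$ for $|\xi|\le1/2$, and is at most $2(1-\xi^2)^{-1/2}$ everywhere. The moment of order $2n$ is therefore $(2n-1)!!\,(2\Lambda)^{-n}[1+O(1/\Lambda)]$. Using also $\kappa\partial_\kappa\alpha\le2\alpha$, we obtain
\begin{equation}
E_*\equiv(\hat f,H\hat f)=\alpha-\frac\alpha{2\Lambda}+\frac{3\alpha^2}{4\Lambda^2}+O\Big(\frac\alpha{\Lambda^2}\Big),\qquad
\|V\hat f\|+\|\partial_s\hat f\|\le C_0\frac\alpha\Lambda .
\label{Estar}
\end{equation}

\medskip\noindent{\it Spectral gap.} By Sturm's theorem, the ground state of $H$ is positive and the first excited state has the sign of $\xi$. We take their scalar products with $Hf$ and $H(\xi f)$, respectively. By Eq.~(\ref{quasi}), the two lowest eigenvalues are at least $\alpha-1/4$ and $\alpha+2\Lambda-9/4$.

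Since $E_*\le\alpha+C$, the part of $\hat f$ orthogonal to the ground state has squared norm $O(1/\Lambda)$. So any unit vector orthogonal to $\hat f$ has squared overlap $O(1/\Lambda)$ with the ground state, and
\begin{equation}
(\chi,H\chi)\ge(E_*+\Lambda)\|\chi\|^2\qquad\text{for }\chi\perp\hat f .
\label{gap}
\end{equation}

\medskip\noindent{\it Adiabatic estimate.} Write $R_b=a\hat f+\chi$ with $\chi\perp\hat f$. Then
\begin{equation}
\dot a=-E_*a+(\partial_s\hat f-V\hat f,\chi),\qquad
(\chi,\dot\chi)=-(\chi,H\chi)-a\,(\chi,V\hat f+\partial_s\hat f).
\end{equation}
For $a>0$, let $\rho=\|\chi\|/a$. Equations (\ref{Estar}) and (\ref{gap}) give
\begin{equation}
\Big|\frac{\dot a}a+E_*\Big|\le C_0\frac\alpha\Lambda\,\rho,\qquad\dot\rho\le-\Lambda\rho+C_0(1+\rho^2).
\label{ode}
\end{equation}
In particular, $a$ stays positive as long as $\rho$ is bounded. Take $\Lambda_0>\max(4\nu,4C_0)$. Since $\dot\Lambda\le2\nu\Lambda$, we have
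\begin{equation}
\frac d{ds}(\Lambda\rho)\le\Lambda\Big(2C_0-\frac{\Lambda\rho}2\Big)\qquad\text{whenever }\rho\le1 .
\label{trapping}
\end{equation}

\medskip\noindent{\it Large $b$.} If $b\ge\Lambda_0$, these estimates hold for all $\kappa>0$. As $\kappa\to0$, we have $a\to1$ and $\rho\to0$. Equation (\ref{trapping}) then gives $\rho\le4C_0/\Lambda$ for all $\kappa$, and Eq.~(\ref{ode}) gives
\begin{equation}
\ln a=-\frac D2\int_0^\kappa\Big[\alpha-\frac\alpha{2\Lambda}+\frac{3\alpha^2}{4\Lambda^2}+O\Big(\frac\alpha{\Lambda^2}\Big)\Big]\frac{d\kappa}\kappa .
\end{equation}
Here $d\kappa/\kappa=\Lambda\,d\Lambda/[\alpha(\Lambda+b)]$. The integral of the error term converges as $\kappa\to\infty$ and is $O(1/b)$. The explicit terms integrate to
\begin{equation}
\Lambda-b-(b-1)\ln\frac{\Lambda+b}{2b}-\frac34\ln\frac\Lambda b
=\kappa-b-\Big(b-\frac14\Big)\ln\frac\kappa{2b}-\frac34\ln2+o(1).
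\end{equation}

At fixed $b$ and large $\kappa$, we have $\|f\|^2\simeq\sigma(b)/\sqrt{2\kappa}$. Also $\|f-g\|=O(\kappa^{-5/4})$, because $0\le\kappa-\alpha\le b$. This proves Eq.~(\ref{Rasym}) with $C_b=a/\|f\|$. Since $\sigma(b)=\sqrt{2b}\,[1+O(1/b)]$, it also proves Eq.~(\ref{Alarge}).

\medskip\noindent{\it All $b$.} Suppose that Eq.~(\ref{Rasym}) holds for $b+\nu$, and insert it in Eq.~(\ref{shift}). The Gaussian contributes $\sigma(b+\nu)\kappa^{-1/2}[g(\xi)+O(1/\kappa)]$. The error contributes $O(\kappa^{-5/4})$, by the Cauchy--Schwarz inequality. Thus, uniformly in $\xi$,
\begin{equation}
R_b=C_{b+\nu}\,\sigma(b+\nu)\,\kappa^{-1/2}\big[g+O(\kappa^{-3/4})\big].
\end{equation}
Since $\|g\|$ is of order $\kappa^{-1/4}$, it follows that $a/\|f\|\simeq C_{b+\nu}\,\sigma(b+\nu)\kappa^{-1/2}$ and $\rho\to0$. Equation (\ref{trapping}) improves the latter to $\rho=O(1/\kappa)$. This gives Eq.~(\ref{Rasym}) for $b$, together with Eq.~(\ref{Arec}). Every $b\ge1/2$ is reached from large $b$ in finitely many such steps.

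\section{Evaluation of the amplitude}\label{app:prod}

Malmst\'en's integral for $\ln\Gamma$ gives
\begin{equation}
\ln\sigma(b)=\frac12\ln(2b)-\int_0^\infty e^{-4bu}\,\frac{\tanh u}{2u}\,du .
\label{malm}
\end{equation}
We sum this over $b=b_0,\dots,b_n$. The first terms give
\begin{equation}
\prod_{j=0}^n(2b_j)^{1/2}=\Big(\frac2D\Big)^{\frac{n+1}2}\sqrt{\frac{\Gamma(Db_n+1)}{\Gamma(D/2)}}
\simeq(2b_n)^{Db_n/2}e^{-Db_n/2}\,\frac{(D/2)^{D/4}(2\pi Db_n)^{1/4}}{\sqrt{\Gamma(1+D/2)}},
\end{equation}
by Stirling's formula. The integrals add up to
\begin{equation}
\int_0^\infty\frac{du}u\big(e^{-2u}-e^{-4b_{n+1}u}\big)\frac{\tanh u}{2(1-e^{-4u/D})}=J(D)+\frac D8\ln(2b_n)+o(1).
\end{equation}
Here we subtracted from the last fraction its value $D/8$ at $u=0$, and used Frullani's integral. After multiplication by Eq.~(\ref{Alarge}), all dependence on $b_n$ cancels and Eq.~(\ref{B}) remains.

We close with two checks, which are not part of the proof. For $D=2$, the product in Eq.~(\ref{B}) telescopes to $2^{b_n}\Gamma(b_n+1/2)/\sqrt\pi$, so that $B=2^{3/2}$ and $\mathcal A(2)=2/\pi$. The closed form gives the same values, since $J(2)=\frac14\ln(\pi/2)$ by Eq.~(\ref{malm}).

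For $D\to0$, one may replace $\sin^2(\theta/2)$ by $\theta^2/4$ in Eq.~(\ref{func}). The resulting Gaussian problem gives $F\approx[2/(\pi\kappa I_1(D\kappa))]^{1/2}$, and hence $B\approx(2/\pi)^{1/2}(2\pi D)^{1/4}$. This also agrees with Eq.~(\ref{B}), since $J(0^+)=\frac12\ln(\pi/2)$.

\end{document}
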